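# Spin squeezing in logarithmic time in spinor condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-changing collisions and a quadratic Zeeman shift $q$ squeeze the collective spin of $N$ condensed spin-1 atoms. Recent numerical work found the scaling of one-axis twisting: a squeezing parameter $\xi_R^2\sim N^{-2/3}$, reached after a time $\sim N^{1/3}$. Here we prove this law for every fixed $q\neq0,\pm1$, with exact prefactors, and then go beyond it with the same Hamiltonian and initial state. A constant shift tuned close to $q=-1$ gives $\xi_R^2\simeq0.869\,N^{-2/3}$ in a time $\frac23\ln N+O(1)$. A weak modulation of $q$ gives $\xi_R^2\simeq N^{-\gamma}$, for any $\gamma<1$, in a time $\frac\gamma2\ln N+O(1)$, which is optimal up to the additive constant. The best squeezing allowed by any control of $q$ is asymptotically $(\ln N)/N$.

*Introduction.* Entanglement allows an interferometer to resolve phases below the projection noise of independent atoms, and spin squeezing is its most widely used form [1,2]. The standard source is one-axis twisting (OAT) [3]. It reaches $\xi_R^2\sim N^{-2/3}$, but needs a time $\sim N^{1/3}$ when the interaction energy is extensive. Faster or deeper squeezing is usually obtained by breaking the U(1) symmetry of OAT with transverse fields, pulses or countertwisting [3–6].

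In spin-1 Bose-Einstein condensates, collisions are known to squeeze spin-nematic observables [7]. Giovanoudis *et al.* [8] found that, together with a quadratic Zeeman shift, they also squeeze the collective spin. They derived effective Hamiltonians for small and large $|q|$ and used exact diagonalization in between, observing OAT scaling at all but one of the values of $q$ examined. Kazemiseresht *et al.* [9] then obtained $\xi_R^2\sim1/N$ in logarithmic time, using a Holstein-Primakoff analysis and simulations. Their scheme adds two crossed light beams, which break the conservation of magnetization.

In this work we show that exponentially fast squeezing, with an exponent arbitrarily close to the Heisenberg one, needs no such symmetry breaking. The twisting rate of the condensate diverges when its spin oscillations pass close to the unstable polar state, and the distortion caused by this passage can be cancelled. Our results are asymptotic theorems on the exact quantum evolution. They are proved in the End Matter.

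*Model Hamiltonian.* We use the single-mode model and the units of Ref. [8],
$$
H=\frac{\mathbf J^2}{2N}-qN_0 . \tag{1}
$$
Here $\mathbf J$ is the collective spin and $N_0$ is the population of the sublevel $m=0$. Energies are in units of the spin-dependent interaction $c$, including its sign, and times are in units of $\hbar/|c|$. The initial state $\Psi$ is the coherent spin state along $x$. Symmetry under a $\pi$ rotation about $x$ gives $\langle J_y\rangle=\langle J_z\rangle=0$ at all times. The squeezing parameter and the contrast are
$$
\xi_R^2=\frac{2N\min_\perp{\rm Var}(J_\perp)}{\langle J_x\rangle^2},\qquad \mathcal C=\frac{\langle J_x\rangle}{N}.
$$
Ideal OAT of the spin $J=N$ reaches $A_{\rm OAT}N^{-2/3}$, with $A_{\rm OAT}=\frac12(3/2)^{2/3}\approx0.655$.

*Universal squeezing at fixed $q$.* In mean-field theory the contrast is an elliptic function $f(t)$ [10]. Let $T_0$ be the period of $f^2$ and $\overline{f^2}$ its time average. With $K,E$ the complete elliptic integrals,

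| | modulus | $f(t)$ | $T_0$ | $\overline{f^2}$ |
|---|---|---|---|---|
| $\lvert q\rvert<1$ | $\lvert q\rvert$ | ${\rm dn}\,t$ | $2K$ | $E/K$ |
| $\lvert q\rvert>1$ | $1/\lvert q\rvert$ | ${\rm cn}\,qt$ | $2K/\lvert q\rvert$ | $1-q^2+q^2E/K$ |

Define
$$
\chi=1-\frac{\overline{f^2}}{1+q},\qquad \kappa=1-\frac{\overline{f^2}}{1-q^2},\qquad r=1+12\frac{\kappa^4}{\chi^4}. \tag{2}
$$
The rate $\chi$ describes twisting, while $\kappa$ describes the dephasing of the oscillations by fluctuations of $N_0$.

**Theorem 1.** Fix $q\ne0,\pm1$ and $\frac13<\theta<\frac12$. As $N\to\infty$, the minimum of $\xi_R^2$ over $0\le t\le N^\theta$ is $[A_q+o(1)]N^{-2/3}$. It is attained at $t=[B_q+o(1)]N^{1/3}$, where
$$
A_q=r^{1/3}A_{\rm OAT},\qquad B_q=\frac{(12/r)^{1/6}}{|\chi|}. \tag{3}
$$

The proof also shows that the squeezing is stroboscopic at every such $q$. Away from the turning points of $f$, it is no better than order $N^{-1/2}$.

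The prefactor tends to $A_{\rm OAT}$ as $q\to0$ and to $13^{1/3}A_{\rm OAT}\approx1.54$ as $|q|\to\infty$. The two separatrices behave very differently. For $q\to1$, $A_q$ diverges. For $q\to-1$, $A_q\to(7/4)^{1/3}A_{\rm OAT}$ stays finite while $B_q\to0$.

Our sign of $q$ follows Eq. (1) of Ref. [8]. The anomalous point and the best trade-off reported there are the mirror images of ours under $q\to-q$. So is the second-order twisting coefficient printed there, which corresponds to $\chi\simeq q+q^2/2$, whereas Eq. (2) gives $q-q^2/2$. This suggests that those results refer to the opposite sign of the $\mathbf J^2$ term.

*Squeezing in logarithmic time at constant $q$.* At $q=-1$ the initial state has the mean-field energy of the polar state $N_0=N$. The latter is a focus-focus point, as shown by Lamacraft [11]. For $q=-1+\delta$, one oscillation lasts only about $\ln(8/\delta)$, yet it rotates the spin about $z$ by an angle of about $-2J_z/(N\delta)$.

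This large twist is noisy, because the distance from the separatrix fluctuates. The same fluctuation also shifts the time at which the spin length revives. After two or more oscillations, there is an instant at which the two effects cancel.

**Theorem 2.** Fix an integer $p\ge2$ and $g>0$. Take the constant shift $q=-1+\delta$, with
$$
\delta=\frac{2\sqrt{p^2-1}}{gN^{1/3}},\qquad t=p\ln\frac8\delta-{\rm artanh}\frac1p .
$$
Then, as $N\to\infty$,
$$
\mathcal C\to\sqrt{1-p^{-2}},\qquad N^{2/3}\xi_R^2\to\frac1{g^2}+\frac{7g^4}{96(1-p^{-2})}. \tag{4}
$$

For $p=2$ the best choice is $g^6=36/7$, which gives
$$
q=-1+2.64\,N^{-1/3},\qquad t\simeq\tfrac23\ln N+1.67,\qquad \xi_R^2\simeq0.869\,N^{-2/3}.
$$
The protocol of Ref. [8] thus becomes exponentially faster through the choice of $q$ alone. Its prefactor is also better than that of the large-$|q|$ regime. Errors $o(N^{-1/6})$ in $t$ or $o(N^{-1/2})$ in $q$ leave Eq. (4) unchanged.

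*Beyond one-axis twisting.* A time-dependent $q$ can cancel the distortion to any order.

**Theorem 3.** Let $q(t)$ be piecewise continuous and bounded.

(a) Every protocol satisfies $\xi_R^2(t)\ge\frac14e^{-2t}$.

(b) For any $\gamma\in(0,1)$ and $\mathcal C_0\in(0,1)$, there is a protocol of duration $\frac\gamma2\ln N+O(1)$ with $\xi_R^2=[1+o(1)]N^{-\gamma}$ and $\mathcal C\to\mathcal C_0$. The shift can be kept arbitrarily close to $-1$ throughout.

(c) The infimum of $\xi_R^2$ over all protocols and durations is $[1+o(1)](\ln N)/N$.

By (a), the duration in (b) is optimal up to an additive constant, and that of Theorem 2 with $p=2$ is optimal within a factor of two.

For comparison, the optical scheme of Ref. [9] squeezes as $e^{-2q_{\rm opt}t}$ and needs a light shift $q_{\rm opt}\lesssim\frac12$. Protocol (b) reaches each level $N^{-\gamma}$ at least twice as fast, to leading order in $\ln N$. That scheme does reach $1/N$. Part (c) shows that conserving the magnetization costs only a factor of order $\ln N$ in squeezing.

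*Freezing spin squeezed states.* As observed in Ref. [8], setting $q=0$ stops the evolution of all collective-spin observables. The states above can therefore be stored for interferometry from the instant at which they are prepared.

*Conclusions.* We have established the OAT law of spin-1 condensates with exact prefactors, and shown that neither its time scale nor its exponent limits the Hamiltonian (1). The same collisions and Zeeman shift give $N^{-2/3}$ squeezing in logarithmic time without any drive, and any exponent below one in essentially minimal time with a weak drive.

Our statements concern the lossless single-mode model as $N\to\infty$. They do not cover the constant values $q=\pm1$ exactly. We have not estimated how the additive constant in Theorem 3(b) grows as $\gamma\to1$, nor the time needed to approach the limit in Theorem 3(c).

## END MATTER

**Classical motion.** For a spinor $\psi\in\mathbb C^3$, set
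$$
n=|\psi|^2,\quad \mu=|\psi_1|^2-|\psi_{-1}|^2,\quad z=2|\psi_0|^2-n,\quad w,k=\sqrt2\,(\bar\psi_1\psi_0\pm\bar\psi_0\psi_{-1}).
$$
The variables $w$ and $\mu$ represent $J_+/N$ and $J_z/N$. The state $\Psi$ corresponds to $\psi_*=(\frac12,\frac1{\sqrt2},\frac12)$, where $n=w=1$ and $\mu=z=k=0$.

The flow $\Phi_t$ is defined by $i\dot\psi=\partial h/\partial\bar\psi$, with $h=(|w|^2+\mu^2-qz)/2$. It conserves $n$ and $\mu$, and gives the closed equations
$$
\dot w=iqk,\qquad \dot k=i[(2z+q)w+2\mu k],\qquad \dot z=-2\,{\rm Im}(\bar wk).
$$
Write $y=|w|^2$. At constant $q\neq0$ the quantity $u=y-qz$ is conserved, and
$$
\ddot w-2i\mu\dot w=(2u-q^2-2y)\,w. \tag{5}
$$
The identities $|w|^2+|k|^2=n^2-z^2$ and ${\rm Re}(\bar wk)=(n+z)\mu$ give
$$
|\dot w|^2=q^2(n^2-y)-(y-u)^2,\qquad {\rm Im}(\bar w\dot w)=\mu(y-u+qn). \tag{6}
$$
Hence $\dot y^2=4P(y)$ and $\ddot y=2P'(y)$, with
$$
P=-y^3+(2u-q^2-\mu^2)y^2-(u-qn)(u+qn-2\mu^2)\,y-\mu^2(u-qn)^2 .
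$$

At $(n,u,\mu)=(1,1,0)$ the roots of $P$ are $0$, $1-q^2$ and $1$, which are distinct for $q\ne0,\pm1$. For nearby values, $y$ oscillates between the two largest roots $y_2<y_3$. Indeed, the smallest root satisfies $y_1\le0$, and for $|q|<1$ the value $y=0$ is excluded by the first identity in (6).

At each maximum of $y$, the ratio $\dot w/w$ takes the same value by (6). Since (5) is invariant under rotations of $w$,
$$
w(t+T)=e^{i\Theta}w(t),\qquad T=\int_{y_2}^{y_3}\frac{dy}{\sqrt P}. \tag{7}
$$
The same relation holds for $k$, while $z$ is periodic. Both $T$ and $\Theta$ are analytic in $(n,u,\mu)$, because the roots are simple and the solution of (5) starting at $w=\sqrt{y_3}$ is analytic in these constants. The symmetry $(\mu,w)\to(-\mu,\bar w)$ makes $T$ even in $\mu$ and $\Theta$ odd modulo $2\pi$.

At $(1,1,0)$ this solution is $f$, with
$$
\dot f^2=(1-f^2)(f^2-1+q^2),\qquad \ddot f=(2-q^2-2f^2)f .
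$$
We claim that at this point
$$
\partial_\mu\Theta=\chi T_0,\qquad \partial_u\ln T=\kappa/q^2. \tag{8}
$$

For the first identity, write $w=f+i\mu f_1+O(\mu^2)$. Equation (6) gives $f\dot f_1-\dot ff_1=f^2-1+q$. Using $f\ddot f-\dot f^2=1-q^2-f^4$, one checks that the analytic solution with $f_1(0)=0$ is
$$
f_1=f\int_0^t\Big(1-\frac{f^2}{1+q}\Big)ds-\frac{\dot f}{1+q}.
$$
Evaluating at $T_0$ gives the claim.

For the second, take $\mu=0$ and $n=1$. The nonzero roots of $P$ have sum $2u-q^2$ and product $u^2-q^2$. At $u=1$, the root $1$ is therefore stationary in $u$, and the root $1-q^2$ has derivative $2$. Thus $\partial_uT=-2\,dT_0/d(q^2)$. The formula $dK/d\lambda=[E-(1-\lambda^2)K]/[\lambda(1-\lambda^2)]$, for modulus $\lambda$, then gives (8) in both ranges of $q$.

Neither $\chi$ nor $\kappa$ vanishes. This follows from $0<\overline{f^2}<1$, together with $\overline{f^2}>1-q^2$ for $|q|<1$.

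**Passage near the polar state.** The following estimate is an explicit version of the logarithmic law near focus-focus points [11,12].

**Lemma 1.** Let $q+1$ and $n-1$ be $O(\delta)$, and put $d=u+qn$. Define $\alpha,\beta$ by $d\mp2i\mu=\delta e^{\alpha\pm i\beta}$. For a small fixed $c_0>0$, uniformly for complex $|d-\delta|,|\mu|\le c_0\delta$,
$$
T=\ln(8/\delta)-\alpha+O(\delta\ln\delta),\qquad \Theta=\beta+O(\delta\ln\delta), \tag{9}
$$
and the error terms are holomorphic.

*Proof.* We have $u-qn=2+O(\delta)$. Hence $y_3=1+O(\delta)$ and $y_{2,1}=\delta e^\alpha(\cos\beta\pm1)+O(\delta^2)$. Put $D=y_2-y_1$ and $\Gamma=y_3-y_2$, and substitute $y=y_2+\Gamma s^2$. Then
$$
T=2\int_0^1\frac{ds}{\sqrt{(1-s^2)(D+\Gamma s^2)}}=\ln\frac{16}D+O(\delta\ln\delta),
$$
by the standard expansion of $K$ near unit modulus. By (6),
$$
\Theta=\mu T-2\mu(u-qn)\int_0^1\frac{ds}{(y_2+\Gamma s^2)\sqrt{(1-s^2)(D+\Gamma s^2)}} .
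$$
Dropping the factor $1-s^2$ and extending the range to infinity changes the last integral by $O(\ln\delta)$. Up to relative errors $O(\delta)$, we have $\Gamma=1$, $y_2=D\cos^2(\beta/2)$ and $-4\mu=D\sin\beta$. With these values the integral equals $\beta/(D\sin\beta)$, which gives (9). ∎

**From classical to quantum dynamics.** Let ${\rm Op}$ denote Weyl quantization, with $\psi_m\to a_m/\sqrt N$ and $a_m$ the annihilation operators. On the $N$-atom space, $H=N\,{\rm Op}(h)+{\rm const}$.

Near $\psi_*$, the five quantities
$$
x=(\mu,\ {\rm Im}\,w,\ z,\ {\rm Im}\,k,\ n-1)
$$
are coordinates modulo the global phase. We rescale three of them as
$$
X=\sqrt{2N}\,\mu,\qquad Y=\sqrt{2N}\,{\rm Im}\,w,\qquad Z=\sqrt N\,z .
$$
We need two settings:

- (i) The shift $q\neq0,\pm1$ is fixed. We set $\Lambda=1+t$.
- (ii) The shift is $q=-1+\delta$ for a time $O(\ln\frac1\delta)$, possibly followed by an $N$-independent protocol. We set $\Lambda=1/\delta$.

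**Lemma 2.** Suppose $\sigma=\Lambda/\sqrt N\le N^{-\varepsilon}$ for some $\varepsilon>0$. Let $W$ be the Taylor polynomial of the classical $w(t)$ in the initial coordinates $x$, of sufficiently large fixed degree, restricted to $n=1$. Then
$$
\sqrt N\,\big\|[J_y(t)/N-{\rm Op}({\rm Im}\,W)]\Psi\big\|=O(\sigma+t\sigma^3), \tag{10}
$$
and likewise for $J_x$ and ${\rm Re}\,W$. The terms of degree $j$ in $W$, applied to $\Psi$, have norm $O(\sigma^j)$. Moreover, the vectors obtained by applying the quantizations of
$$
X,\quad Y,\quad XZ,\quad X(Z^2-1),\quad X^3-3X
$$
to $\Psi$ have a Gram matrix whose real part tends to ${\rm diag}(1,1,1,2,6)$.

*Proof.* We adapt the long-time Egorov argument [13], in four steps.

*Step 1: derivatives of the flow.* We have $|w|^2+\mu^2=n^2-|\psi^TS\psi|^2$, where $\psi^TS\psi=\psi_0^2-2\psi_1\psi_{-1}$ and $S$ is real, symmetric and orthogonal. The term $n^2$ generates only a global phase, so we drop it. A tangent vector $\zeta$ then obeys
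$$
i\dot\zeta=-(\psi^TS\psi)S\bar\zeta+(\text{Hermitian matrix})\,\zeta .
$$
Its norm grows at most as $e^{n|s|}$ in time $s$. By Duhamel's formula and induction, derivatives of order $j$ of $\Phi_s$ are $O(e^{jn|s|})$.

Choose a smooth cutoff $\rho(n,u,\mu)$ equal to one near $(1,1,0)$. Its width is a small constant in setting (i), and a small multiple of $\delta$ in setting (ii). On its support, use (7) to write
$$
w\circ\Phi_s=e^{ip\Theta}\,w\circ\Phi_{s-pT},\qquad |s-pT|\le T .
$$
In (i), $T$ is bounded and $p=O(\Lambda)$. In (ii), $p=O(1)$ and $e^{nT}=O(1/\delta)$, while Cauchy's estimates applied to (9) bound the $j$-th derivatives of $T$ and $\Theta$ by $O(\delta^{-j})$. In both settings, the $j$-th derivatives of $\rho\,(w\circ\Phi_s)$ are therefore $O(\Lambda^j)$. The same holds for $k$ and $z$, so a final $N$-independent stage preserves this bound.

*Step 2: propagation.* Let $\rho_s$ be $\rho$ transported to time $s$. Let $b_s$ be $\rho_s$ times the final value of $w$, viewed as a function of the spinor at time $s$. It solves the Liouville equation.

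Because $h$ is quartic, the Moyal bracket differs from the Poisson bracket by a single term, equal to $N^{-2}$ times products of third derivatives of $h$ and $b_s$. The Calderón-Vaillancourt theorem [14] bounds $\|{\rm Op}(b)\|$ by a constant times the sum of finitely many seminorms $N^{-j/2}\sup|\partial^jb|$. For the evolution operator $U$, integration over $s$ thus gives
$$
\|U^\dagger{\rm Op}(w\rho_t)U-{\rm Op}(\rho\,w(t))\|=O(t\Lambda^3/N^2).
$$
The same estimate holds with $w$ replaced by $1$. In addition, ${\rm Op}(w){\rm Op}(\rho_t)={\rm Op}(w\rho_t)+O(\Lambda/N)$. Step 3 shows that ${\rm Op}(\rho)\Psi=\Psi$ up to any inverse power of $N$. Since ${\rm Op}(w)$ is bounded on the $N$-atom space, we obtain (10) with $\rho\,w(t)$ in place of $W$.

*Step 3: Taylor remainder.* Subtract from $\rho\,w(t)$, or from $\rho$, its Taylor polynomial of degree $L$ in $x$. In the variable $\zeta=\sqrt N(\psi-\psi_*)$, the remainder and each of its derivatives are $O[\sigma^{L+1}(1+|\zeta|)^{2L+1}]$. Weyl operators with such symbols act continuously on Schwartz functions [14]. The remainder therefore maps the Glauber state centered at $\psi_*$ to a vector of norm $O(\sigma^{L+1})$.

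The remainder conserves the atom number, and $\Psi$ is the $N$-atom component of that Glauber state, with amplitude $\sim(2\pi N)^{-1/4}$. Its action on $\Psi$ is thus $O(N^{1/4}\sigma^{L+1})$, which is negligible for large $L$.

*Step 4: polynomials.* Consider the nine bilinears $\bar\psi_m\psi_{m'}$, centered at $\psi_*$ and multiplied by $\sqrt N$. The symmetrized Moyal product of one of them with a polynomial in them is the ordinary product, plus $O(N^{-1/2})$ times a polynomial of lower degree. By induction, quantized polynomials act on $\Psi$ as symmetrized operator products, up to $O(N^{-1/2})$.

In the product state $\Psi$, the moments of these operators converge to Gaussian moments given by Wick's rule [15]. The variables $X,Y,Z$ have unit variances and vanishing symmetrized covariances. This gives the norm bounds and the Gram matrix.

Finally, ${\rm Op}(n-1)=3/(2N)$ on the $N$-atom space. Terms containing $n-1$ therefore gain a factor $N^{-1/2}$ and contribute $O(\sigma)$ to (10). ∎

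Let $V$ be the covariance matrix of $\sqrt{2/N}\,(J_z,J_y)$, and $V_{\max}$ its larger eigenvalue. Since $V_{11}=1$,
$$
\xi_R^2=\frac{R}{V_{\max}\,\mathcal C^2}\ge\frac1{V_{\max}},\qquad R=\det V=\frac2N\min_{a\in\mathbb R}\|(J_y(t)-aJ_z)\Psi\|^2 . \tag{11}
$$
The inequality is the uncertainty relation $R\ge\mathcal C^2$.

By symmetry, ${\rm Im}\,W$ is odd in $(X,Y)$. By rotation invariance about $z$, the coefficient of $Y$ in $\sqrt{2N}\,{\rm Im}\,W$ is the value of $w(t)$ on the trajectory from $\psi_*$. This value equals $\mathcal C+o(1)$. Suppose now that
$$
\sqrt{2N}\,{\rm Im}\,W=GX+c_YY+c_1XZ+c_2XZ^2+c_3X^3+\dots,
$$
where the omitted terms and the error in (10) are small compared with the largest of the $|c_i|$. Lemma 2 then gives
$$
R=[1+o(1)]\,(c_Y^2+c_1^2+2c_2^2+6c_3^2). \tag{12}
$$
If $|G|$ dominates $1$ and all the $|c_i|$, it also gives $V_{\max}=[1+o(1)]G^2$.

**Proof of Theorem 1.** Bounded times are excluded by Theorem 3(a), whose proof below is independent. So let $t\to\infty$, and write $t=t_p+\tau$, with $t_p=pT_0$ and $|\tau|\le T_0/2$. By (7),
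$$
w(t)=e^{ip\Theta}\,w\big(\tau-p(T-T_0)\big).
$$
Each Taylor coefficient of degree $j$ is a polynomial in $t_p$ of degree at most $j$. For $j\ge2$, all but its leading power contribute $O(\sigma)$ to (10).

At $n=1$ we have $u-1=-qz+O(|x|^2)$. By (8), the leading powers are those of $\pm f(\tau+\kappa t_pz/q)\sin(\chi t_p\mu)$. Terms of degree at least four contribute $O(t\sigma^3)$. Up to a common sign, and with $f$ and its derivatives evaluated at $\tau$, we find $G=\chi t_pf+O(1)$, $c_Y=f$, and
$$
c_1=\frac{\chi\kappa\,t_p^2\,\dot f}{q\sqrt N},\qquad c_2=\frac{\chi\kappa^2t_p^3\,\ddot f}{2q^2N},\qquad c_3=-\frac{\chi^3t_p^3f}{12N}.
$$
Since $f^2+\dot f^2$ is bounded below, the largest $|c_i|$ is at least a constant times both $\min(1,t\sigma)$ and $t\sigma^2$. It therefore dominates the errors $\sigma+t\sigma^3$, and (12) applies at all these times.

We have $V_{\max}=O(t^2)$. By (11), $\xi_R^2$ is thus at least a constant times each of $t^{-2}$ and $\dot f^2t^2/N$. In particular, $\xi_R^2=O(N^{-2/3})$ requires $t\gtrsim N^{1/3}$ and $\dot f\to0$.

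At the zeros of $\dot f$, either $f^2=1$, or $|q|<1$ and $f^2=1-q^2$. In both cases $\ddot f^2=q^4f^2$. Equations (11) and (12) give
$$
\xi_R^2\ge\frac{1+o(1)}{f^2}\left[\frac1{(\chi t)^2}+\frac{r\,(\chi t)^4}{24N^2}\right],
$$
with equality when $\tau=0$. The right side is smallest for $f^2=1$ and $(\chi t)^6=12N^2/r$. A multiple of $T_0$ lies within $O(1)$ of this time, which proves (3). ∎

**Proof of Theorem 2.** Work at $n=1$, on a complex polydisc in $x$ whose radius is a small multiple of $\delta$. There $d=\delta+z+O(\delta^2)$, so in (9) we may define $\alpha,\beta$ by
$$
\delta e^\alpha\cos\beta=\delta+z,\qquad \delta e^\alpha\sin\beta=-2\mu . \tag{13}
$$
At bounded times $s$, $w(s)={\rm sech}\,s+O(\delta)$. Put $\tau=-{\rm artanh}(1/p)$. Equations (7) and (9) give
$$
{\rm Im}\,w(t)={\rm sech}(\tau+p\alpha)\sin p\beta+O(\delta\ln\delta). \tag{14}
$$
The error is holomorphic. By Cauchy's estimates, its terms of degree $j$ contribute $O(\sigma^{j-1}\ln\delta)$ to (10). These contributions vanish for $j\ge2$. For $j=1$ they change $G$ by $O(\ln\delta)$ and supply the term $c_YY$, where $c_Y\to\mathcal C_0:={\rm sech}\,\tau=\sqrt{1-p^{-2}}$.

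By (13), the main term of (14) is
$$
-\frac{2\mu}\delta\,e^{-\alpha}\,{\rm sech}(\tau+p\alpha)\,\frac{\sin p\beta}{\sin\beta}
=-\frac{2p\,\mathcal C_0\,\mu}{\delta}\Big[1-(p^2-1)\Big(\frac{\alpha^2}2+\frac{\beta^2}6\Big)+\dots\Big].
$$
The term linear in $\alpha$ has coefficient $-1-p\tanh\tau=0$. This is the cancellation described in the main text.

Now insert $\alpha\simeq Z/(\delta\sqrt N)$ and $\beta\simeq-\sqrt2X/(\delta\sqrt N)$. Since $2p\,\mathcal C_0/\delta=gN^{1/3}$, we get
$$
G\simeq-gN^{1/3},\qquad c_1\to0,\qquad c_2\to g^3/8,\qquad c_3\to g^3/12 .
$$
Terms of higher degree are $O(\Lambda\sigma^3)=O(N^{-1/6})$. Hence $R\to\mathcal C_0^2+7g^6/96$, and (11) gives (4).

A shift $\Delta\tau$ produces $c_1=O(N^{1/6}\Delta\tau)$, and an error $\Delta q$ shifts $\tau$ by about $p\,\Delta q/\delta$. This gives the stated tolerances. ∎

**Proof of Theorem 3(a).** Quantize along $x$, with modes $b_0,b_{\pm1}$. Set $\nu=b_0^\dagger b_0$ and $Q=b_0^{\dagger2}b_1b_{-1}$. Then
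$$
J_y^2+J_z^2=\mathcal D+2(Q+Q^\dagger),\qquad \mathcal D=2\nu(N-\nu)+N+\nu\le N(2\nu+1).
$$
Apply the Cauchy-Schwarz inequality to $Q=(b_0^\dagger b_{\pm1})(b_0^\dagger b_{\mp1})$ and average the two orderings. This gives $4|\langle Q\rangle|\le\langle\mathcal D\rangle$.

For spin 1, $S_x^2$ commutes with $S_z^2$, so $\nu$ commutes with $N_0$. Therefore, for any $q(t)$,
$$
\Big|\frac{d\langle\nu\rangle}{dt}\Big|\le\frac{4|\langle Q\rangle|}N\le2\langle\nu\rangle+1 .
$$
Initially $\nu=0$, so $2\langle\nu\rangle+1\le e^{2t}$. It follows that $\langle J_y^2+J_z^2\rangle\le2Ne^{2t}$ and $V_{\max}\le4e^{2t}$. Equation (11) completes the proof. ∎

**Proof of Theorem 3(b).** Fix an integer $\ell>\gamma/(1-\gamma)$, and set $\delta=2\mathcal C_0N^{-\gamma/2}$. The protocol has two stages.

1. Hold $q=-1+\delta$ for a time $\ln(8/\delta)$.
2. Restart the clock. Apply $q=-1+\eta\,v(s)$ for $0\le s\le1$, and then hold $q=-1$ until $s=\ln(8/\eta)$.

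The small number $\eta>0$ and the function $v$ will not depend on $N$. The total duration is thus $\frac\gamma2\ln N+O(1)$.

The separatrix at $q=-1$, $n=1$, $\mu=0$ is $w={\rm sech}\,s$, $z=z_0(s)=\tanh^2s$. Let $F(\alpha)$ be the final value of $w$, which is real, when stage 2 starts from the separatrix point with parameter $\alpha$. We first choose $\eta$ and $v$ so that
$$
F(\alpha)=\mathcal C_0e^\alpha+O(\alpha^\ell). \tag{15}
$$

During the pulse, $d=y+z-1$ obeys $\dot d=\eta v\dot z$. Afterwards $d=\eta\mathcal M(\alpha)+O(\eta^2)$, where
$$
\mathcal M(\alpha)=\int_0^1v(s)\,z_0'(s+\alpha)\,ds
$$
is a Melnikov integral [16]. If $\mathcal M(0)>0$, Lemma 1 gives the period $\ln(8/d)+O(\eta\ln\eta)$. By (7),
$$
F(\alpha)={\rm sech}[\alpha+\ln\mathcal M(\alpha)]+O(\eta\ln\eta). \tag{16}
$$
The main term equals $\mathcal C_0e^\alpha$ when $\mathcal M$ is
$$
\mathcal M_*(\alpha)=\frac{\mathcal C_0}{1+\sqrt{1-\mathcal C_0^2e^{2\alpha}}} .
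$$

Take $v=\sum_{j=1}^\ell v_jz_0^{(j)}$. The functions $z_0^{(j)}$ are polynomials in $\tanh s$ of distinct degrees, so their Gram matrix on $[0,1]$ is invertible. The map from $(v_j)$ to the first $\ell$ Taylor coefficients of $\mathcal M$ is therefore a linear bijection, and some $v_*$ matches those of $\mathcal M_*$.

Since $\mathcal M_*(0)<1$, the derivative of ${\rm sech}$ at $\ln\mathcal M_*(0)$ is nonzero. The map from $(v_j)$ to the first $\ell$ Taylor coefficients of the main term of (16) is thus a local diffeomorphism at $v_*$. The error in (16) is holomorphic and uniformly small in a fixed complex neighborhood of $(\alpha,v)=(0,v_*)$, so its derivatives are small too. For every sufficiently small $\eta$, the inverse function theorem provides $v$ near $v_*$ satisfying (15) exactly. We fix such a pair.

By (7) and (9), stage 1 brings the initial point $x$ to the separatrix point with parameter $\alpha$, rotated by $\beta$, up to $O(\delta\ln\delta)$. Here $\alpha,\beta$ are given by (13). Stage 2 commutes with rotations about $z$, so
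$$
{\rm Im}\,w(t)=F(\alpha)\sin\beta+O(\delta\ln\delta)
=-\frac{2\mathcal C_0\,\mu}\delta+O(\alpha^\ell\beta)+O(\delta\ln\delta).
$$
The last error is treated as in (14). The preceding one contributes $O(\Lambda\sigma^\ell)$ to (10), which tends to zero by the choice of $\ell$. Hence $G\simeq-N^{\gamma/2}$, $R\to\mathcal C_0^2$ and $\mathcal C\to\mathcal C_0$. Equation (11) gives $\xi_R^2=[1+o(1)]N^{-\gamma}$. ∎

**Proof of Theorem 3(c).** Every protocol preserves the distribution $P_M=4^{-N}\binom{2N}{N+M}$ of $J_z=M$.

*Lower bound.* Let $J_\phi=J_z\cos\phi-J_y\sin\phi$ be the squeezed component. Its uncertainty relation with $J_z$, whose variance is $N/2$, gives $\xi_R^2\ge\sin^2\phi$.

Suppose that $\xi_R^2\le(1-\varepsilon)^2(\ln N)/N$ along a sequence $N\to\infty$. Then $N|\sin\phi|\le(1-\varepsilon)\sqrt{N\ln N}$. Consider $M_1\le M\le M_1+\sqrt N$, with $M_1=(1-\varepsilon/2)\sqrt{N\ln N}$. In this range $P_{M\pm1}/P_M\to1$. Since $\|J_\pm\|\le N+1$, the component of $J_\phi U\Psi$ in sector $M$ has norm at least
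$$
\big[M|\cos\phi|-(1+o(1))N|\sin\phi|\big]\sqrt{P_M}\ \ge\ \sqrt{NP_M}.
$$
Summing the squares and using Stirling's formula gives $\xi_R^2\ge N^{-(1-\varepsilon/2)^2+o(1)}$. This contradicts the assumption.

*Upper bound.* The closure of the set of reachable unitaries is a closed subsemigroup of a compact group, and hence a group. It contains the exponential of the Lie algebra generated by $i\mathbf J^2$ and $iN_0$ [17].

The $N$-atom space contains each multiplet $J=N,N-2,\dots$ once. The operator $N_0$ is a scalar plus a rank-two tensor, so it couples $J$ only to $J$ and $J\pm2$. The corresponding gaps $4J-2$ of $\mathbf J^2$ are distinct. Repeated commutators with $\mathbf J^2$ therefore isolate the transition $N\leftrightarrow N-2$. This yields $i\bigoplus_M\Omega_M\sigma^x_M$ and $i\bigoplus_M\Omega_M\sigma^y_M$, where the Pauli matrices act on $|N,M\rangle$ and $|N-2,M\rangle$.

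By the Wigner-Eckart theorem, $\Omega_M^2\propto(N^2-M^2)[(N-1)^2-M^2]$. The constant is nonzero, since the Dicke state $|N,0\rangle$ is not an eigenstate of $N_0$. These values are thus nonzero and distinct for $0\le M\le N-2$.

As in ensemble control [18], further commutators give $i\bigoplus_M\Omega_M^{2j}\sigma^z_M$ for all $j\ge1$. By polynomial interpolation, we can approach any state with amplitudes $\Psi'_M=\sqrt{P_M}\,e^{-i\theta_M}$ on $|N,M\rangle$, where $\theta_M$ is even in $M$ and supported on $|M|\le N-2$.

Set $M_2=(1+\varepsilon)\sqrt{N\ln N}$ and $G=N/[(1+\varepsilon)M_2]$. For $|M|\le M_2+1$, choose
$$
\theta_{M+1}-\theta_M=\vartheta(M+\tfrac12),\qquad \vartheta(M)=\arcsin(GM/N).
$$
The binomial amplitudes give
$$
(J_\pm\Psi')_M=(N\pm M)\,e^{\pm i\vartheta(M\mp1/2)}\,\Psi'_M .
$$
For $|M|\le M_2$, it follows that
$$
\big((J_y-GJ_z)\Psi'\big)_M=[-iM\cos\vartheta(M)+O(G)]\,\Psi'_M .
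$$
By Hoeffding's bound, the probability that $|M|>a$ is at most $2e^{-a^2/N}$. The sectors $|M|>M_2$ therefore contribute $o(N)$ to the squared norm of this vector. Since $G=o(\sqrt N)$, we obtain $\|(J_y-GJ_z)\Psi'\|^2\le N/2+o(N)$.

The angle $\vartheta(M)$ tends to zero in probability, so $\mathcal C\to1$. Hence
$$
\xi_R^2\le\frac{1+o(1)}{G^2}=[1+o(1)]\,(1+\varepsilon)^4\,\frac{\ln N}N .
$$
As $\varepsilon>0$ is arbitrary, this matches the lower bound. ∎
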